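\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\Xr}{X_{\mathrm{red}}}
\newcommand{\Bb}{B_{\blacklozenge}}
\newcommand{\Cb}{C_{\blacklozenge}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Lagrangian spheres and the real locus]{Lagrangian spheres in mirrors of toric Calabi-Yau threefolds, via the real locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross and Matessi constructed Lagrangian sections and spheres in the mirror of a toric Calabi-Yau threefold, and computed the cohomology of the conjectural mirror of each sphere by winding numbers. We give short proofs of these results. Each sphere is locally the circle orbit of a piece of the real locus, moved by a Hamiltonian flow. The sections come from a partition of unity, and the winding numbers from a sum of angles.
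\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Local mirror symmetry pairs a smooth toric Calabi-Yau threefold $\check X$ with a conic bundle $X$ over $(\C^*)^2$. The two spaces carry dual torus fibrations \cite{GrEx,TMS}, and by \cite{CBM} there is a symplectic model of $X$ in which the fibration $f:X\to\R^3$ is Lagrangian. In this model Gross and Matessi \cite{GM} produced Lagrangian sections, expected to be mirror to line bundles on $\check X$, and Lagrangian spheres, expected to be mirror to line bundles on its compact toric divisors.

This article simplifies their proofs. Our main concern is the existence of the spheres \cite[Theorem 4.5]{GM}. We also reprove the two results which accompany it: the existence of the sections \cite[Theorem 3.15]{GM} and the winding number formula \cite[Theorem 7.4]{GM}. All three are obtained in their original generality, and no lemma of \cite{GM} is used. We quote the properties of the fibration $f$ from the papers which construct it. They are listed in \S\ref{model}, and the original proofs rest on them as well.

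\subsection{Local mirror symmetry}
Let $N\cong\Z^2$ have dual lattice $M$, and let $P\subset N_\R$ be a convex lattice polygon, subdivided into elementary triangles. The cones over the triangles define a toric threefold, in which $\check X$ is an open set containing all compact toric divisors. The discriminant $\Delta$ of $f$ lies in the plane $N_\R$ and is a thickening of the graph dual to the subdivision. Each bounded component $C$ of $N_\R-\Delta$ corresponds to a compact toric divisor $D_C$. A Hamiltonian circle action on $X$ has a surface $S$ of fixed points, lying over $\Delta$.

\subsection{Lagrangian sections and spheres}
A sphere is swept out by the circles over a disc in the reduced space whose boundary is on $S$. Gross and Matessi take this disc to be the graph over $C$ of the differential of a smoothed support function with half-integral slopes. The difficulty is to control the graph at $\partial C$, where action-angle coordinates break down. Near the vertices they use the antisymplectic involution of \cite{CBMS} and analyse the five components of its fixed locus by monodromy. Along the edges they write down the periods, recall how the singular points are glued in, and compute a limit.

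We keep their disc and their idea of using the involution, but we use it along the whole boundary. In the reduced space its fixed locus consists of four sections, and counting fixed points on a circle shows which of them meet $S$. Near $\partial C$ the disc is the image of one of these four sections under a Hamiltonian flow that is smooth across the singular fibres. This proves Theorem \ref{spheres}, including the smoothness of the sphere along its circle of fixed points, with no computation of periods or limits.

Similar flows give the sections in Theorem \ref{sections}. The \v Cech argument there is the classical one for fibrations without singularities \cite{Du80}; see also \cite{GrII} for smooth fibrations with singular fibres. We only have to choose a suitable class of functions. Translations by sections were constructed in \cite{CBMS}, and Chan, Pomerleano and Ueda \cite{CPU} obtain Lagrangian sections in a different model of $X$. Spheres of the above shape also occur in work of Chan \cite{Chan}.

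\subsection{The correspondence}
Each sphere determines a closed polygon in $M_\R$ and a line bundle on $D_C$. Theorem \ref{winding} reads off the cohomology of the bundle from the winding numbers of the polygon. In \cite{GM} this is done by matching crossings of a ray with extrema of an auxiliary function, followed by a case analysis. We regroup a sum of angles instead. The resulting formula, Lemma \ref{angles}, is a polygonal form of the index formula of Martinez-Maure for plane hedgehogs \cite{MM}. That winding numbers give the weights of the \emph{alternating sum} of the cohomology groups is due to Karshon and Tolman \cite{KT}. We use neither result.

We do not address the categorical conjectures of \cite{GM}. For results in that direction see \cite{CPU,FSZ}.

\section{The torus fibration}

\subsection{The affine base}
Let $B=\R\times N_\R$, with coordinates $(t,x)$, and identify $N_\R$ with $\{t=0\}$. Let $\Delta_0\subset N_\R$ be the graph dual to the subdivision of $P$. Its vertices are the barycentres of the triangles, and its edges are made of straight pieces running from these through the midpoints of the sides. We write $\check e$ for the side crossed by an edge $e$, and $n_e\in M$ for a primitive covector vanishing on the direction of $\check e$.

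Each component of $N_\R-\Delta_0$ contains one lattice point $v$ of $P$. On the union of this component with $\{t\neq0\}$ take the chart
\[ (t,x)\longmapsto (t,\,x+\max(t,0)\,v). \]
These charts give $B-\Delta_0$ an integral affine structure. Let $\Lambda^*$ be its lattice of integral one-forms. The function
\[ r_e=\inn{n_e}{x+\max(t,0)\,v} \]
is the same for both ends $v$ of $\check e$. It is therefore affine around $e$, and it restricts to a coordinate on $e$. The single-valued sections of $\Lambda^*$ are spanned by $dt$ and $dr_e$ around an edge, and by $dt$ around a vertex.

\subsection{The Lagrangian model}\label{model}
Let $f:X\to B$ be the proper Lagrangian fibration built on this base in \cite{CBM}. Each vertex $p$ of $\Delta_0$ is surrounded by a small closed convex disc $D_p\subset N_\R$, interior to the triangle containing $p$. The discriminant $\Delta=f(\Crit f)$ equals $\Delta_0$ outside the discs, and is an amoeba with three thin legs inside each of them. Let $\Bb$ be the complement in $B$ of $\Delta_0$ and the discs. The following is all we need to know about $f$.

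\begin{itemize}
\item[(P1)] The set $f^{-1}(\Bb)$ is dense in $X$ and equals $T^*\Bb/\Lambda^*$. The zero section extends to a smooth Lagrangian section $\sigma_0$ disjoint from $\Crit f$.

\item[(P2)] The function $\mu=t\circ f$ generates a circle action. It fixes the surface $\Crit f$, with normal weights $1$ and $-1$, and is free elsewhere. Write $\alpha:\mu^{-1}(0)\to\Xr$ for the quotient map and $S=\alpha(\Crit f)$. The induced map $\bar f:\Xr\to N_\R$ is a topological bundle of $2$-tori.

\item[(P3)] Near a point of an edge $e$ outside the discs, $r_e\circ f$ is smooth and generates a second circle action, which we call \emph{rotation}. The singular points of each singular fibre there form one free orbit of rotation.

\item[(P4)] There is an antisymplectic involution $\iota$ with $f\circ\iota=f$, equal to $[\eta]\mapsto[-\eta]$ over $\Bb$. Over a neighbourhood of each disc, each of the three curves bounding $\Delta$ lifts to a path of $\iota$-fixed points in $\Crit f$.
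\end{itemize}

For (P1)--(P3) see \cite{CBM} and \cite[\S3]{CB}; for (P4) see \cite[Theorem 1.1 and \S3]{CBMS}. The last assertion of (P4) describes the local model at a vertex. There $X$ is open in $\C^3$, $\iota$ is complex conjugation, and $\Crit f$ is a pair of pants whose three real arcs map onto the boundary of its amoeba.

Our signs are such that, over $\Bb$, the time-one flow of $h\circ f$ is translation by $dh$. By density such flows, wherever $h\circ f$ is smooth, preserve all fibres and commute with one another. Since $\iota$ is antisymplectic and preserves $f$, it reverses them. In particular it preserves $\Crit f$ and induces an involution $\bar\iota$ of $\Xr$.

\subsection{The real locus}

\begin{lem}\label{four}
The fixed locus of $\bar\iota$ is the disjoint union of four continuous sections of $\bar f$.
\end{lem}

\begin{proof}
Trivialize $\Xr$ as $N_\R\times\R^2/\Z^2$ and lift $\bar\iota$ to a continuous family of homeomorphisms $\tau_b$ of $\R^2$, for $b\in N_\R$. The involution acts as $-1$ on the fundamental group of one fibre, hence of all, so
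\[ \tau_b(y+k)=\tau_b(y)-k\qquad(k\in\Z^2). \]
Thus $\tau_b(y)+y$ is bounded, locally uniformly in $b$, and $\tau_b$ preserves orientation. The square of $\tau_b+k$ is an integral translation commuting with $\tau_b+k$, so it is the identity.

A nontrivial orientation preserving involution of the plane is conjugate to a half turn (Brouwer and Ker\'ekj\'art\'o, see \cite{CK}). So $\tau_b+k$ has exactly one fixed point $y_k(b)$. The map $y_k$ is locally bounded and has closed graph, hence is continuous. Every fixed point of $\bar\iota$ comes from some $y_k$. Finally, the displayed identity shows that $y_l(b)=y_k(b)+k'$, with $k'\in\Z^2$, if and only if $l=k+2k'$. Hence the $y_k$ descend to four disjoint sections.
\end{proof}

We call these sections \emph{sheets}. Each is open and closed in the fixed locus.

\section{Lagrangian sections}

Let $\Lambda^*_B$ be the direct image of $\Lambda^*$ on $B$. The differences of local lifts of a section of $f$ to $T^*B$ form a cocycle. Its class in $H^1(B,\Lambda^*_B)$ is the invariant by which sections are classified up to isotopy in \cite[\S3.2]{GM}.

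\begin{thm}\label{sections}
Every class in $H^1(B,\Lambda^*_B)$ is the class of a smooth Lagrangian section.
\end{thm}

\begin{proof}
Call a function $h$ on an open set of $B$ \emph{basic} if it is smooth on $\Bb$, locally constant near the discs, and a smooth function of $(t,r_e)$ near each remaining point of each edge $e$. Then $h\circ f$ is smooth by (P2) and (P3). Its flow preserves the compact fibres, and so has a time-one map $T_h$.

Let $\mathcal A$ be the sheaf of primitives of sections of $\Lambda_B^*$. The sequence $0\to\R\to\mathcal A\to\Lambda_B^*\to0$ is exact and $H^2(B,\R)=0$. So the given class is represented by $(da_{ik})$, for a cocycle $(a_{ik})$ of $\mathcal A$ on an open cover $\{U_i\}$. The sheaf $\mathcal A$ is conical about each vertex, so it has no $H^1$ on a small convex neighbourhood of a disc. We may therefore assume that each disc lies in one $U_i$ and misses all the others, and that the members containing discs are disjoint. The $a_{ik}$ are then basic.

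There is a basic partition of unity $\{\chi_i\}$ subordinate to this cover. Indeed, each point outside the discs has basic bump functions with arbitrarily small support, equal to $1$ near the point. (On an edge $e$, multiply an ordinary bump function by a much narrower one in the variables $t,r_e$.) Choose a locally finite sequence $\beta_1,\beta_2,\dots$ of them, subordinate to the cover, such that $\beta=\prod_n(1-\beta_n)$ is supported in the members containing discs. Now use $\beta$ and the products $\beta_n\prod_{m<n}(1-\beta_m)$.

The functions $h_i=\sum_k\chi_ka_{ik}$ on $U_i$ are basic, and $h_i-h_k=a_{ik}$. As $da_{ik}$ is a section of $\Lambda^*$, the maps $T_{h_i}$ agree on overlaps: first over $\Bb$, and then everywhere by density. They glue to a fibre preserving symplectomorphism $T$ of $X$. The Lagrangian section $T\circ\sigma_0$ has local lifts $dh_i$, so its cocycle is $(da_{ik})$.
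\end{proof}

\section{Lagrangian spheres}

\subsection{Support functions and twisting numbers}\label{support}
Fix a bounded component $C$ of $N_\R-\Delta$. Its closure is a disc. Take the lattice point in $C$ as the origin. The triangles at this point span a smooth complete fan, with primitive generators $u_1,\dots,u_d$ in anticlockwise order; indices are taken modulo $d$. Let $\nu_j$ be the cone spanned by $u_{j-1}$ and $u_j$, and let $p_j$ be the barycentre of the corresponding triangle. Let $e_j$ be the edge joining $p_j$ to $p_{j+1}$, and choose the sign of $n_j=n_{e_j}$ so that $\inn{n_j}{u_{j+1}}>0$.

\begin{defi}[\cite{GM}]
A \emph{semi-integral support function} is a continuous function $\vartheta:N_\R\to\R$, linear on each $\nu_j$, with $\vartheta(u_j)\in\frac12+\Z$ for all $j$.
\end{defi}

Let $\theta_j$ be the slope of $\vartheta$ on $\nu_j$. Since $u_{j-1},u_j$ is a basis of $N$, we have $\theta_j\in\frac12M$. By continuity,
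\[ \theta_{j+1}-\theta_j=\tfrac12\ell_jn_j \]
for integers $\ell=(\ell_j)$, called the \emph{twisting numbers}.

Over the connected set $\Cb=C\cap\Bb$, the reduced space is $\Cb\times M_\R/M$ and $\bar\iota$ is $-1$ on each fibre. So the sheets restrict to the constant sections with values in $\frac12M/M$. For $\theta\in\frac12M$, we write $s_\theta$ for the sheet with value $[\theta]$ over $\Cb$.

Say that a continuous section $\lambda:\bar C\to\Xr$ has \emph{type} $\ell$ if
\begin{itemize}
\item $\lambda(\partial C)\subset S$;
\item $\lambda=s_{\theta_j}$ over $\partial C\cap D_{p_j}$;
\item over the rest of $e_j$, it is obtained from $s_{\theta_j}$ by rotating through a number of turns which goes continuously from $0$ to $\ell_j/2$.
\end{itemize}
These are the boundary conditions defining the topological sphere $L_\ell=\alpha^{-1}(\lambda(\bar C))$ of \cite[\S4.2]{GM}, expressed in the Lagrangian model. They determine its isotopy class. Indeed, the rotation angles of two such sections can be interpolated linearly, and this homotopy extends to one between the sections because $\pi_2(T^2)=0$. No point of $S$ lies over $C$, so the homotopy meets $S$ only over $\partial C$.

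\subsection{The construction}
Let $\rho_\epsilon\geq0$ be a smooth even function of integral one, supported in the $\epsilon$-ball, and put $\vartheta_\epsilon=\vartheta*\rho_\epsilon$. Take $\epsilon$ so small that the $2\epsilon$-neighbourhoods of $D_{p_j}$ and of $e_j$ lie in $\nu_j$ and in $\nu_j\cup\nu_{j+1}$ respectively.

Convolution with $\rho_\epsilon$ fixes linear functions, so $\vartheta_\epsilon=\theta_j$ near $D_{p_j}$. On $\nu_j\cup\nu_{j+1}$ we have $\vartheta=\theta_j+\frac12\ell_j\max(n_j,0)$. Convolution takes functions of $\inn{n_j}{x}$ to functions of $\inn{n_j}{x}$. Hence near $e_j$
\begin{equation}\label{edge}
\vartheta_\epsilon(x)=\inn{\theta_j}{x}+g_j(\inn{n_j}{x}),
\end{equation}
where $g_j$ is smooth and $g_j'$ goes monotonically from $0$ near $D_{p_j}$ to $\ell_j/2$ near $D_{p_{j+1}}$.

Define a section $\lambda_\epsilon:C\to\Xr$ by
\[ \lambda_\epsilon(x)=(x,[d\vartheta_\epsilon(x)])\qquad(x\in\Cb). \]
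Near $D_{p_j}$ this is the constant section $[\theta_j]$, and we continue it over $C\cap D_{p_j}$ as $s_{\theta_j}$. This is the section considered in \cite[\S4.3]{GM}.

\begin{thm}\label{spheres}
The section $\lambda_\epsilon$ extends continuously to $\bar C$, and
\begin{itemize}
\item[a)] $\lambda_\epsilon(\partial C)\subset S$;
\item[b)] $\alpha^{-1}(\lambda_\epsilon(\bar C))$ is a smooth embedded Lagrangian $3$-sphere in the isotopy class of $L_\ell$.
\end{itemize}
\end{thm}

We first show that the sheets themselves behave well at $\partial C$.

\begin{lem}\label{meet}
The sheet $s_{\theta_j}$ lies in $S$ over $\partial C\cap D_{p_j}$, and over the points of $e_{j-1}$ and $e_j$ outside the discs.
\end{lem}

\begin{proof}
Let $b\in e_j$ lie outside the discs. Since $\iota$ reverses rotation, it acts on the circle of singular points over $b$ as a reflection, with two fixed points. So exactly two of the four sheets meet $S$ over $b$. The sheet $s_0=\alpha\circ\sigma_0$ does not, by (P1). Neither does $s_{n_j/2}$, because near $b$ it is the rotation of $s_0$ through half a turn. The other two classes in $\frac12M/M$ are those which pair non-integrally with $u_j$. Hence
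\begin{equation}\label{criterion}
s_\theta(b)\in S\iff\inn{\theta}{u_j}\in\tfrac12+\Z .
\end{equation}
The same holds for $e_{j-1}$ and $u_{j-1}$, and this proves the claim on the edges.

By (P4), the arc of $\partial C$ through $D_{p_j}$ lifts to a path of fixed points in $S$. Being connected, this path lies in a single sheet $s_\theta$. Its ends are over $e_{j-1}$ and $e_j$, so by \eqref{criterion} both $\inn{\theta}{u_{j-1}}$ and $\inn{\theta}{u_j}$ lie in $\frac12+\Z$. As $u_{j-1},u_j$ is a basis, $\theta\equiv\theta_j$ modulo $M$.
\end{proof}

\begin{lem}\label{smooth}
Let $s$ be a sheet and $U\subset N_\R$ an open set such that $s(U\cap\partial C)\subset S$. Then $\alpha^{-1}(s(U\cap\bar C))$ is a smooth Lagrangian submanifold of $X$.
\end{lem}

\begin{proof}
Over $C$ the reduced space is a symplectic manifold and $\bar\iota$ is antisymplectic. So its fixed locus is Lagrangian, and the same is true of the preimage of $s$ under $\alpha$.

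Let $b\in U\cap\partial C$. The point of $X$ over $s(b)$ is fixed by the circle action and by $\iota$. The equivariant Darboux theorem, in its form allowing an antisymplectic involution \cite{Du83}, gives symplectic coordinates $(z_1,z_2,z_3)\in\C^3$ at this point in which
\[ \zeta\cdot z=(\zeta z_1,\zeta^{-1}z_2,z_3)\quad(|\zeta|=1),\qquad \iota(z)=\bar z. \]
Then $\mu^{-1}(0)=\{|z_1|=|z_2|\}$, and $w=z_1z_2$ and $z_3$ are coordinates on $\Xr$. The sheet $s$ is locally the plane where $w$ and $z_3$ are real, and it meets $S$ in the line $w=0$.

This line cuts a small disc about $s(b)$ in the sheet into two open halves. Neither half meets $s(\partial C)$, so each is contained in $s(C)$ or disjoint from $s(\bar C)$. Exactly one is contained in $s(C)$, since $b$ is a boundary point of the disc $\bar C$. Thus $s(\bar C)$ is locally the half plane $\{\pm w\geq0,\ z_3\in\R\}$, for one choice of sign. Its preimage in $\mu^{-1}(0)$ is
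\[ \{z_2=\pm\bar z_1,\ z_3\in\R\}, \]
which is a Lagrangian linear subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
Over $\Cb$, the section $\lambda_\epsilon$ is the graph of an exact form, so its preimage is a smooth Lagrangian. Near $D_{p_j}$ it equals $s_{\theta_j}$. There it extends to $\bar C$, with boundary on $S$ and smooth Lagrangian preimage, by Lemmas \ref{meet} and \ref{smooth}.

Near a point of $e_j$ outside the discs, let $T$ be the time-one flow of $g_j(r_{e_j}\circ f)$. By (P3) this is a smooth symplectomorphism, also on the singular fibres: it is rotation through $g_j'(r_{e_j})$ turns. It commutes with the circle action and preserves $\Crit f$. Over $C$ it acts on the reduced space by adding $g_j'n_j$, so \eqref{edge} says that
\[ \lambda_\epsilon=T\circ s_{\theta_j}. \]
The right hand side is defined and continuous on $\bar C$ near our point. By the two lemmas, it again has boundary on $S$ and smooth Lagrangian preimage. Since $g_j'$ goes from $0$ to $\ell_j/2$, the extended section has type $\ell$.

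It follows that $\alpha^{-1}(\lambda_\epsilon(\bar C))$ is a closed Lagrangian submanifold in the class of $L_\ell$. A tubular neighbourhood of its circle of fixed points is a solid torus in which the orbits are meridians. The rest is the product of a disc with an orbit. So it is a $3$-sphere.
\end{proof}

\section{Lagrangian spheres and cohomology of line bundles}

The fan of \S\ref{support} is the fan of $D_C$. Let $E_j\subset D_C$ be the toric curve corresponding to $u_j$. The sheaf proposed in \cite[\S7]{GM} as the mirror of $L_\ell$ is
\[ \mathscr E_\ell=\mathcal O_{D_C}\Big(\sum_j c_jE_j\Big),\qquad c_j=-\tfrac12-\vartheta(u_j), \]
regarded as a sheaf on $\check X$. It is denoted there by $\mathscr L_{(K_C-\ell)/2}|_{D_C}$.

By \eqref{edge}, as $x$ goes round $\partial C$ the covector $d\vartheta_\epsilon(x)$ traces the closed polygon $\gamma$ with successive vertices $\theta_1,\dots,\theta_d$. The side $[\theta_j,\theta_{j+1}]$ lies on the line $\inn{\cdot}{u_j}=\vartheta(u_j)$, which contains no lattice point. So $\gamma$ has a winding number $w(m)$ about each $m\in M$, for the orientation of $M_\R$ dual to that of $N_\R$.

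\begin{thm}\label{winding}
In the derived category of coherent sheaves on $\check X$,
\begin{align*}
\dim\Hom^{\mathrm{even}}(\mathcal O_{\check X},\mathscr E_\ell)&=\sum_{m\in M,\ w(m)>0}w(m),\\
\dim\Hom^{1}(\mathcal O_{\check X},\mathscr E_\ell)&=-\sum_{m\in M,\ w(m)<0}w(m).
\end{align*}
\end{thm}

Fix $m\in M$ and put $a_j=\vartheta(u_j)-\inn{m}{u_j}\in\frac12+\Z$. Let $2k$ be the number of sign changes in the cyclic sequence $a_1,\dots,a_d$.

\begin{lem}\label{angles}
We have $w(m)=1-k$.
\end{lem}

\begin{proof}
Identify $N_\R$ and $M_\R$ with the Euclidean plane by dual oriented bases, and write $\angle(x,y)\in(-\pi,\pi)$ for the oriented angle. If $x$ and $z$ both make an acute angle with $y$, then $\angle(x,z)=\angle(x,y)+\angle(y,z)$.

Put $q_j=\theta_j-m$ and $v_j=a_ju_j$. Then $\inn{q_j}{v_j}=\inn{q_{j+1}}{v_j}=a_j^2>0$. So in the cyclic sequence $q_1,v_1,q_2,v_2,\dots$ all neighbours make acute angles. Grouping these angles in pairs in the two possible ways gives
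\[ 2\pi w(m)=\sum_j\angle(q_j,q_{j+1})=\sum_j\angle(v_{j-1},v_j). \]
The angles $\angle(u_{j-1},u_j)$ lie in $(0,\pi)$ and add up to $2\pi$. The angle $\angle(v_{j-1},v_j)$ equals $\angle(u_{j-1},u_j)$ if $a_{j-1}$ and $a_j$ have the same sign, and is smaller by $\pi$ otherwise. So the last sum is $2\pi-2k\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{winding}]
We have $\Hom^i(\mathcal O_{\check X},\mathscr E_\ell)=H^i(D_C,\mathscr E_\ell)$. The standard description of toric cohomology \cite[Theorem 9.1.3]{CLS} gives
\[ H^i(D_C,\mathscr E_\ell)=\bigoplus_{m\in M}\widetilde H^{i-1}(V_m;\C). \]
Here $V_m$ is the full subcomplex of the cycle with vertices $u_1,\dots,u_d$ spanned by those $u_j$ with $\inn{m}{u_j}<-c_j$, and $\widetilde H^{-1}(\emptyset;\C)=\C$. The inequality says that $a_j>-\frac12$, that is, $a_j>0$.

If $k=0$, then $V_m$ is empty or the whole cycle. So $m$ contributes $1=w(m)$ to the dimension of $H^0$ or of $H^2$, and nothing else. If $k\geq1$, then $V_m$ has $k$ contractible components. So $m$ contributes $k-1=-w(m)\geq0$ to the dimension of $H^1$, and nothing else. Summing over $m$ proves the theorem.
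\end{proof}

\begin{thebibliography}{99}

\bibitem{CB} R.~Casta\~no-Bernard, \emph{Symplectic invariants of some families of Lagrangian $T^3$ fibrations}, J. Symplectic Geom. 2 (2004), 279--308.

\bibitem{CBM} R.~Casta\~no-Bernard and D.~Matessi, \emph{Lagrangian 3-torus fibrations}, J. Differential Geom. 81 (2009), 483--573.

\bibitem{CBMS} R.~Casta\~no-Bernard, D.~Matessi and J.~P.~Solomon, \emph{Symmetries of Lagrangian fibrations}, Adv. Math. 225 (2010), 1341--1386.

\bibitem{Chan} K.~Chan, \emph{Homological mirror symmetry for $A_n$-resolutions as a $T$-duality}, J. Lond. Math. Soc. 87 (2013), 204--222.

\bibitem{CPU} K.~Chan, D.~Pomerleano and K.~Ueda, \emph{Lagrangian sections on mirrors of toric Calabi-Yau 3-folds}, arXiv:1602.07075.

\bibitem{CK} A.~Constantin and B.~Kolev, \emph{The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc and the sphere}, Enseign. Math. 40 (1994), 193--204.

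\bibitem{CLS} D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{Du80} J.~J.~Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. 33 (1980), 687--706.

\bibitem{Du83} J.~J.~Duistermaat, \emph{Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution}, Trans. Amer. Math. Soc. 275 (1983), 417--429.

\bibitem{FSZ} B.~Fang, Y.~Sun and P.~Zhou, \emph{Homological mirror symmetry for conic bundle}, arXiv:2605.16040.

\bibitem{GrII} M.~Gross, \emph{Special Lagrangian fibrations II: Geometry}, arXiv:math/9809072.

\bibitem{GrEx} M.~Gross, \emph{Examples of special Lagrangian fibrations}, in: Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 81--109.

\bibitem{TMS} M.~Gross, \emph{Topological mirror symmetry}, Invent. Math. 144 (2001), 75--137.

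\bibitem{GM} M.~Gross and D.~Matessi, \emph{On homological mirror symmetry of toric Calabi-Yau threefolds}, arXiv:1503.03816.

\bibitem{KT} Y.~Karshon and S.~Tolman, \emph{The moment map and line bundles over presymplectic toric manifolds}, J. Differential Geom. 38 (1993), 465--484.

\bibitem{MM} Y.~Martinez-Maure, \emph{Indice d'un h\'erisson: \'etude et applications}, Publ. Mat. 44 (2000), 237--255.

\end{thebibliography}

\end{document}
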